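# Finite Rigid Sets in Profinite Curve Complexes of Non-Orientable Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov's theorem on automorphisms of the curve complex of an orientable surface fails after profinite completion, because the absolute Galois group of $\mathbb Q$ supplies new automorphisms. We prove that there are no new automorphisms for a non-orientable surface of genus $g$ with $n$ holes when $g+n\ge5$. The proof rests on a finite set that stays rigid in the completed complex. It is obtained by adding one curve to the rigid set of Ilbıra and Korkmaz, which does not itself stay rigid.

## 1. Introduction

Apart from a few small surfaces, every automorphism of the curve complex is induced by a homeomorphism. This is due to Ivanov [15], Korkmaz [16] and Luo [17] for orientable surfaces, and to Atalan–Korkmaz [3] for non-orientable ones. Aramayona–Leininger [1] found that this rigidity is already visible on a finite subcomplex. Ilbıra–Korkmaz [13] constructed such a finite rigid set $\mathfrak X_{g,n}$ for non-orientable surfaces.

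The quotients of the curve complex by finite index subgroups of the mapping class group form an inverse system, whose limit is the *profinite curve complex*. Using only congruence subgroups gives the *procongruence curve complex*. For orientable surfaces these complexes are not rigid: $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on them, and the study of their automorphisms is a form of Grothendieck–Teichmüller theory [4, 5, 7].

We show that one crosscap removes all of this additional symmetry.

**Main Theorem.** *Let $N$ be a compact connected non-orientable surface of genus $g\ge1$ with $n$ holes, where $g+n\ge5$. Let $\widehat{\mathrm{Mod}}(N)$ and $\widehat{\mathcal C}(N)$ be either the profinite or the procongruence completions of its mapping class group and curve complex.*

1. *There is a finite complex $\mathfrak Y_{g,n}$, having one more vertex than $\mathfrak X_{g,n}$, such that every locally injective simplicial map $\mathfrak Y_{g,n}\to\widehat{\mathcal C}(N)$ is induced by an element of $\widehat{\mathrm{Mod}}(N)$. This element is unique up to an involution.*
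2. *The natural map from $\widehat{\mathrm{Mod}}(N)$ to the group of continuous automorphisms of $\widehat{\mathcal C}(N)$ is an isomorphism.*

The two parts are Theorems 7 and 13 below. The congruence subgroup property is not assumed for $N$, and the theorem also holds for every completion between the two named ones. The additional vertex is needed, since $\mathfrak X_{g,n}$ has Galois conjugates that are not induced by $\widehat{\mathrm{Mod}}(N)$.

After [13], Irmak [14] exhausted the non-orientable curve complex by finite rigid sets, Hernández Hernández–Hidber [11] did so by rigid expansions, and Szepietowski [22] treated the three-holed projective plane. These results concern the discrete complex. The closest profinite results are those of Boggi–Funar [5, 6], who proved rigidity of the procongruence *pants* complex of an orientable surface. The pants complex records which pairs of curves meet minimally, and this is the information that the Galois action disturbs. We show that on a non-orientable surface the completed curve complex already contains it. One hexagon in a three-holed projective plane detects one such pair, and pentagons carry the conclusion to the others. We know of no earlier rigidity theorem for completed curve complexes of non-orientable surfaces.

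Section 2 defines the completions and computes the links we need. Section 3 introduces $\mathfrak Y_{g,n}$, and Section 4 studies profinite pentagons and hexagons. Section 5 proves the Main Theorem. Section 6 constructs the Galois conjugates of $\mathfrak X_{g,n}$.

## 2. Preliminaries

Surfaces are compact and connected, with negative Euler characteristic. We write $S_{g,n}$ and $N_{g,n}$ for the orientable and non-orientable surfaces of genus $g$ with $n$ holes. The group $\mathrm{Mod}(W)$ consists of the isotopy classes of all homeomorphisms of $W$, and $T_x$ is a Dehn twist about $x$. Throughout, $N=N_{g,n}$ with $g\geq1$ and $m=g+n\ge5$.

### 2.1. The curve complex

The vertices of $\mathcal C(W)$ are the isotopy classes of simple closed curves that bound neither a disc with at most one hole nor a Möbius band. Simplices are sets of disjoint curves, so the maximal simplices are the pants decompositions.

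The *pieces* of a simplex $\rho$ are the components of $W$ cut along $\rho$, other than pairs of pants. The link of $\rho$ is the join of the curve complexes of its pieces.

We use the following facts.

* **(P1)** A top dimensional pants decomposition of $N$ consists of $g$ one-sided and $m-3$ separating curves [13, §2]. Cutting along the one-sided curves gives $S_{0,m}$. Their classes form an orthonormal basis of the mod $2$ homology of the closed surface obtained by filling the holes of $N$.
* **(P2)** The complex $\mathcal C(N_{1,2})$ consists of two one-sided vertices. The complex $\mathcal C(N_{2,1})$ consists of an isolated two-sided vertex $c$ and a line of one-sided vertices $a_k=T_c^k(a_0)$ [20].
* **(P3)** Any two pants decompositions are joined by a sequence of *elementary moves* (Hatcher–Thurston; Papadopoulos–Penner [18] in the non-orientable case). A move changes the decomposition inside a single piece $S_{0,4}$, $S_{1,1}$, $N_{1,2}$ or $N_{2,1}$. In $S_{0,4}$ it replaces a curve by one meeting it twice.

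### 2.2. Completions

Let $\pi=\pi_1(W)$. A *principal congruence subgroup* is the kernel of $\mathrm{Mod}(W)\to\mathrm{Out}(\pi/K)$, where $K$ is characteristic of finite index. Fix a family $\mathcal N$ of finite index normal subgroups of $\mathrm{Mod}(W)$ that contains these kernels and is closed under finite intersections.

Surface groups are conjugacy separable [10], so any two curves are inequivalent under some principal congruence subgroup. There are finitely many orbits of edges. Hence there is $\Lambda_0\in\mathcal N$ that never takes a curve to a different curve disjoint from it. For $\Lambda\le\Lambda_0$, the quotient $\Lambda\backslash\mathcal C(W)$ is a finite complex whose cells are embedded simplices. Put
$$\widehat{\mathrm{Mod}}(W)=\varprojlim_{\Lambda\in\mathcal N}\mathrm{Mod}(W)/\Lambda,\qquad \widehat{\mathcal C}(W)=\varprojlim_{\Lambda\in\mathcal N}\Lambda\backslash\mathcal C(W).$$
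The second limit is taken on the sets of simplices, with their face relation. We do not assume that a simplex of $\widehat{\mathcal C}(W)$ is determined by its vertices.

The simplices of $\mathcal C(W)$ form a dense subset of $\widehat{\mathcal C}(W)$, and we call them *discrete*. Every simplex has the form $u\sigma$ with $u\in\widehat{\mathrm{Mod}}(W)$ and $\sigma$ discrete. The stabilizer of $\sigma$ is the closure of its stabilizer in $\mathrm{Mod}(W)$. Topological types and mod $2$ homology classes of vertices are defined by continuity, so (P1) holds in $\widehat{\mathcal C}(N)$.

A *simplicial map* $\phi$ into $\widehat{\mathcal C}(W)$ assigns to each simplex $\sigma$ a simplex $\phi(\sigma)$, taking the faces of $\sigma$ bijectively to those of $\phi(\sigma)$ and preserving inclusions. It is *locally injective* if distinct simplices with a common vertex have distinct images. An *automorphism* is a homeomorphism of the space of simplices that preserves the face relation in both directions. To *fix* a simplex means to fix it and all its faces.

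We use two standard facts about a non-abelian free profinite group [19]: its centre is trivial, and the centralizer of a basis element is the closed subgroup which that element generates.

For the following surfaces the choice of $\mathcal N$ is irrelevant. The argument is Asada's [2].

**Lemma 1.** *Suppose $W$ has a hole and is either orientable of genus at most one or non-orientable of genus at most two. Then every finite index subgroup of $\mathrm{Mod}(W)$ contains a principal congruence subgroup.*

*Proof.* In this proof, hats denote full profinite completions. We must show that $\widehat{\mathrm{Mod}}(W)\to\mathrm{Out}(\widehat\pi)$ is injective.

If $\chi(W)=-1$, then $\mathrm{Mod}(W)$ is a finitely generated subgroup of the virtually free group $\mathrm{Out}(F_2)$, so it inherits its full profinite topology from that group. The claim follows from the congruence subgroup property of $\mathrm{Out}(F_2)$ [2, 8].

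Otherwise, fill a hole to obtain $W'$. Its boundary class $c$ is a basis element of $\pi$. Let $D\le\mathrm{Mod}(W)$ be the stabilizer of this hole, and let $u$ act trivially in $\mathrm{Out}(\widehat\pi)$. Then $u\in\widehat D$, by conjugacy separability.

Approximate $u$ by elements of $D$, represented by automorphisms sending $c$ to $c^{\pm1}$. A subsequence converges to conjugation by some $z\in\widehat\pi$ with $zcz^{-1}=c^{\pm1}$. Abelianization shows that the sign is positive, so $z\in\overline{\langle c\rangle}$. Thus $u$ induces the identity on $\widehat\pi_1(W')$.

By induction, $u$ has trivial image in $\widehat{\mathrm{Mod}}(W')$. By the Birman exact sequence, $u$ comes from an element of $\widehat\pi_1(W')$, which acts on that group by conjugation. This element is central, so $u=1$. ∎

### 2.3. Links

The vertices of $\mathrm{Link}(\rho)$ in $\widehat{\mathcal C}(W)$ are the simplices of one higher dimension having $\rho$ as a face, and similarly for its other cells. We identify links of non-discrete simplices with links of discrete ones by translation.

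**Lemma 2.** *Let $\rho$ be a discrete simplex whose pieces $W_1,\dots,W_k$ are as in Lemma 1. Then*
$$\mathrm{Link}(\rho)=\widehat{\mathcal C}(W_1)*\dots*\widehat{\mathcal C}(W_k).$$
*If $H$ is the subgroup of $\mathrm{Stab}(\rho)$ preserving each piece, then $\overline H$ acts through a continuous homomorphism onto an open subgroup of $\prod\widehat{\mathrm{Mod}}(W_i)$.*

*Proof.* Let $\Lambda\le\Lambda_0$. An element of $\Lambda$ taking one simplex containing $\rho$ to another fixes $\rho$ and preserves each piece. Therefore the link is the inverse limit of the quotients of the discrete link by the groups $\Lambda\cap H$. The image of $H$ in $\prod\mathrm{Mod}(W_i)$ has finite index. By Lemma 1, it remains to show that $H\to\mathrm{Mod}(W_i)$ is continuous for the congruence topologies.

Put $A=\pi_1(W_i)\le\pi$. By Scott's theorem [21], its closure $\overline A$ in $\widehat\pi$ is its full profinite completion. We claim that $\overline A$ is its own normalizer.

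Let $z$ normalize $\overline A$. Take a finite index normal subgroup $K\le\pi$ so small that the cover $\widetilde W_i$ defined by $A\cap K$ is orientable of positive genus. In the cover of $W$ defined by $K$, the deck transformation $z$ preserves the image of $H_1(\widetilde W_i;\mathbb Z/2)$. The intersection form is nonzero on this image, so $z\widetilde W_i$ meets $\widetilde W_i$. Both are components of the preimage of $W_i$, so they coincide, and $z\in A\overline K$. As $K$ is arbitrarily small, $z\in\overline A$.

Now let $h_k\in H$ tend to $1$ in $\mathrm{Out}(\widehat\pi)$. Represent the $h_k$ by automorphisms preserving $A$. Every limit of these is an inner automorphism of $\widehat\pi$ preserving $\overline A$, and hence is inner on $\overline A$. So the restrictions tend to $1$ in $\mathrm{Out}(\overline A)$. ∎

### 2.4. Farey pairs

A *Farey pair* in $\widehat{\mathcal C}(S_{0,4})$ is a translate of a pair of discrete curves meeting twice. Its members are *Farey neighbours*. Three vertices that are pairwise Farey neighbours form a *Farey triangle*.

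By Lemma 2, these terms apply to the vertices of the link of any simplex whose only piece is $S_{0,4}$. In particular, they apply to maximal simplices sharing such a face. In a one-dimensional complex, two edges at a vertex form a *corner*, and we call it a *Farey corner* if they are a Farey pair.

The orientation preserving pure mapping class group of $S_{0,4}$ is a free group $F_2$. It has three orbits of curves, and the stabilizer of $x$ is generated by the basis element $T_x$.

**Lemma 3.** *Let $x\neq y$ be discrete vertices of $\widehat{\mathcal C}(S_{0,4})$.*

(a) *Every Farey neighbour of $x$ is $T_x^\lambda z$, with $\lambda\in\widehat{\mathbb Z}$ and $z$ a discrete curve meeting $x$ twice.*

(b) *The map $\lambda\mapsto T_x^\lambda y$ is injective, and its value is discrete only for $\lambda\in\mathbb Z$.*

(c) *If $x,y$ is a Farey pair, then $x$ and $y$ meet twice. They have exactly two common Farey neighbours, and both are discrete.*

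(d) *An automorphism that takes discrete Farey pairs to Farey pairs and fixes a discrete Farey triangle is the identity.*

(e) *If $z,z'$ are discrete, $u\in\widehat F_2$ and $uT_zu^{-1}=T_{z'}^{\pm1}$, then $uz=z'$.*

*Proof.* Part (a) holds because $\langle T_x\rangle$ has finite index in $\mathrm{Stab}(x)$.

The slope of a curve extends to a continuous map into $\widehat{\mathbb Z}^2/\pm1$, and the determinant of two slopes is invariant up to sign. If $x=(1,0)$, then $T_x^\lambda(p,q)=(p+2\lambda q,q)$. The group $\widehat{\mathbb Z}$ is torsion-free, and an element of it with a nonzero multiple in $\mathbb Z$ lies in $\mathbb Z$. This gives (b).

A Farey pair has determinant $\pm1$, which gives the first assertion of (c). Take $y=(0,1)$. By (a), a common neighbour is $T_x^\lambda(k,1)$ with $k+2\lambda=\pm1$. So $\lambda\in\mathbb Z$, and the neighbour is $(\pm1,1)$. Part (d) follows by crossing one Farey edge at a time and using continuity.

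In (e), abelianization shows that the sign is positive and that $z'=hz$ for some $h\in F_2$. Then $h^{-1}u$ centralizes $T_z$, so it lies in $\overline{\langle T_z\rangle}$ and fixes $z$. ∎

## 3. The Finite Subcomplex $\mathfrak Y_{g,n}$

We recall the model of [13], with indices taken modulo $m$. Divide the boundary of a disc into consecutive arcs $s_1,e_1,\dots,s_m,e_m$. Doubling along the $e_j$ gives a sphere with $m$ holes. Identifying antipodal points on the first $g$ holes gives $N$. Let $\iota$ be the involution exchanging the two discs.

The complex $\mathfrak X=\mathfrak X_{g,n}$ is the full subcomplex spanned by the following curves:

* the one-sided curves $\alpha_i$ coming from $s_i$, for $1\le i\le g$;
* the doubles $\alpha_i^j$ of arcs from the midpoint of $s_i$ to $e_j$, for $1\le i\le g$ and $j\ne i-1,i$;
* the doubles $\beta_i^j$ of arcs from $e_i$ to $e_j$, for $i-j\ne0,\pm1$.

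**Theorem 4** (Ilbıra–Korkmaz [13]). *Every locally injective simplicial map $\mathfrak X\to\mathcal C(N)$ is induced by a mapping class. The pointwise stabilizer of $\mathfrak X$ in $\mathrm{Mod}(N)$ is $\{1,\iota\}$.*

Regard the $\beta_i^j$ as the diagonals of a polygon with vertices $e_1,\dots,e_m$. A triangulation $t$ gives the top dimensional pants decomposition $P_t=\{\alpha_1,\dots,\alpha_g\}\cup t$. A flip of $t$ gives a Farey pair.

Call two diagonals of $t$ *adjacent* if they bound a common triangle. This relation connects all diagonals of $t$. The flips of two diagonals generate a pentagon if the diagonals are adjacent, and a square otherwise.

A neighbourhood of $\alpha_i\cup\alpha_i^j$ is a copy of $N_{1,2}$ corresponding to the triangle $e_{i-1}e_ie_j$. Any other curve of a simplex containing $\alpha_i^j$ misses this neighbourhood. Consequently:

**(∗)** Every simplex $\tau$ of $\mathfrak X$ is a face of a simplex obtained from some $P_t$ by successively replacing curves $\alpha_i$ by curves $\alpha_i^j$. One may use any $t$ containing the diagonals of $\tau$ and the triangles of its curves $\alpha_i^j$.

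Now put
$$\sigma=\{\alpha_2,\dots,\alpha_g\}\cup\{\beta_m^3,\dots,\beta_m^{m-2}\}.$$
This simplex is nonempty, and its only piece is $N_{1,3}$. The curves $\alpha_1^2$ and $\alpha_1^3$ lie in that piece and meet once. Let $\omega$ be the unique curve of the piece disjoint from both. The link of $\sigma$ then contains the hexagon
$$\alpha_1,\quad\beta_m^2,\quad\alpha_1^2,\quad\omega,\quad\alpha_1^3,\quad\beta_1^3.\tag{1}$$

We define $\mathfrak Y=\mathfrak Y_{g,n}$ by adding to $\mathfrak X$ the two simplices $\sigma\cup\{\alpha_1^2,\omega\}$ and $\sigma\cup\{\alpha_1^3,\omega\}$, together with their faces. The involution $\iota$ fixes $\mathfrak Y$.

## 4. Preserving Farey Pairs

### 4.1. Pentagons

A vertex of $\widehat{\mathcal C}(S_{0,5})$ has a *label*, namely the pair of holes it encloses. Adjacent vertices have disjoint labels. Thus labels define a map to the Petersen graph, which has girth five. The two ends of a Farey corner have different labels. By a *pentagon* we mean a closed edge path of length five.

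In $\mathcal C(S_{0,5})$, every path of three edges with two Farey corners extends to a pentagon. Indeed, half twists about the two middle vertices show that all such paths are equivalent.

**Lemma 5.** *In $\widehat{\mathcal C}(S_{0,5})$ the following hold.*

(a) *If one corner of a pentagon is Farey, then all five are.*

(b) *A pentagon is determined by three consecutive edges.*

(c) *A pentagon with Farey corners and three consecutive discrete edges is discrete.*

(d) *There is no closed path of length four with four Farey corners.*

*Proof.* Filling the hole $i$ defines a continuous map $p_i$ to $\widehat{\mathcal C}(S_{0,4})$ on the vertices whose labels do not contain $i$. Adjacent vertices in its domain have the same image. If the label of $b$ contains $i$, then applying $p_i$ to the other ends of the edges at $b$ identifies $\mathrm{Link}(b)$ with $\widehat{\mathcal C}(S_{0,4})$, and this identification respects Farey pairs. These assertions are clear for discrete curves. They pass to the completions by Lemma 2 and equivariance.

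Let $v_0,\dots,v_4$ be a pentagon. Its labels form a five-cycle in the Petersen graph. So the labels of $v_k$ and $v_{k+2}$ share exactly one hole $i$, which lies in none of the other three labels. Since $v_{k+3}$ and $v_{k-1}$ are adjacent,
$$p_i(v_{k+3})=p_i(v_{k-1}).\tag{2}$$
Hence the corners at $v_k$ and $v_{k+2}$ have the same image under $p_i$. Varying $k$ proves (a).

Equation (2) determines the edge from $v_{k+2}$ to $v_{k+3}$ from the path $v_{k-1},v_k,v_{k+1},v_{k+2}$. By symmetry, this path also determines the last edge. This proves (b), and (c) follows from (b) and Lemma 3(c).

A path as in (d) would give a closed path of length four without backtracking in the Petersen graph. ∎

### 4.2. Hexagons

We use the description of $\mathcal C(N_{1,3})$ by Scharlemann [20] and Szepietowski [22, §3]. Let $\mathcal D$ be the complex whose simplices are sets of one-sided curves meeting pairwise once. Then:

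* $\mathcal C(N_{1,3})$ is the subdivided $1$-skeleton of $\mathcal D$, with the two-sided curves as midpoints;
* the link in $\mathcal D$ of a vertex is the Farey complex of its complement;
* the tetrahedra of $\mathcal D$, joined across common triangles, form a $4$-regular tree;
* $\mathrm{Mod}(N_{1,3})$ acts simply transitively on the ordered tetrahedra.

Colour the vertices of $\mathcal D$ with four colours so that every tetrahedron has all four. The colour preserving subgroup has finite index and is
$$R=\langle r_1,r_2,r_3,r_4\mid r_1^2,r_2^2,r_3^2,r_4^2\rangle,$$
generated by the reflections in the faces of a base tetrahedron.

Let $R_i$ be generated by the $r_k$ with $k\ne i$, and let $R_{ij}$ be generated by those with $k\ne i,j$. In $\widehat{\mathcal C}(N_{1,3})$, the one-sided vertices are the cosets $u\overline R_i$ and the two-sided vertices are the cosets $u\overline R_{ij}$, with $u\in\widehat R$. Edges are inclusions of cosets.

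**Lemma 6.** *Every embedded hexagon in $\widehat{\mathcal C}(N_{1,3})$ has Farey corners at its one-sided vertices. A discrete Farey corner lies in exactly one embedded hexagon, and that hexagon is discrete.*

*Proof.* Let $\kappa_i:\widehat R\to\overline R_i$ be the retraction killing $r_i$. Since $\kappa_i(\overline R_j)=\overline R_{ij}$, we have $\overline R_i\cap\overline R_j=\overline R_{ij}$. Thus two distinct one-sided vertices have at most one common neighbour. Two-sided vertices have valency two, so the second assertion follows.

The three one-sided vertices of an embedded hexagon have different colours, say $1,2,3$. After translating, the hexagon is
$$\overline R_1,\quad\overline R_{12},\quad\overline R_2,\quad v\overline R_{23},\quad v\overline R_3=u\overline R_3,\quad u\overline R_{13},$$
with $u\in\overline R_1$ and $v\in\overline R_2$. Applying $\kappa_1$ to $v^{-1}u\in\overline R_3$ gives $w^{-1}u\in\overline R_{13}$, where $w=\kappa_1(v)\in\overline R_{12}$.

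Translation by $w^{-1}$ therefore takes the three one-sided vertices to $\overline R_1,\overline R_2,\overline R_3$. The translated hexagon is the subdivided boundary of a face of the base tetrahedron. Its corners at the one-sided vertices are Farey. ∎

## 5. Proof of the Main Result

### 5.1. Rigidity of $\mathfrak Y_{g,n}$

**Theorem 7.** *Every locally injective simplicial map $\phi:\mathfrak Y\to\widehat{\mathcal C}(N)$ is induced by an element of $\widehat{\mathrm{Mod}}(N)$. The pointwise stabilizer of $\mathfrak Y$ in $\widehat{\mathrm{Mod}}(N)$ is $\{1,\iota\}$.*

*Proof.* **Step 1: the $\phi(\beta_i^j)$ are two-sided and the $\phi(\alpha_i)$ are one-sided.**

Let $x,b$ be adjacent diagonals of $t$, and put $\rho=\phi(P_t\setminus\{x,b\})$. The pentagon generated by their flips maps to a closed path of length five in $\mathrm{Link}(\rho)$. Each edge of this path completes $\rho$ to a top dimensional simplex.

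By (P1), $\rho$ has $g$, $g-1$ or $g-2$ one-sided vertices. In the second case, one-sided and two-sided vertices alternate along the path. In the third case, all vertices of the path are one-sided. Their classes then alternate between the two unit vectors in the plane orthogonal to the classes of $\rho$. Both cases contradict the odd length of the path.

So $\phi(x)$ is two-sided for every $x\in t$. By (P1), the remaining vertices $\phi(\alpha_i)$ are one-sided.

It follows also that the pieces of $\rho$ are either one $S_{0,5}$ or two copies of $S_{0,4}$. In the latter case the link is bipartite, by Lemma 2. Hence $\mathrm{Link}(\rho)=\widehat{\mathcal C}(S_{0,5})$.

**Step 2: every flip maps to a Farey pair.**

The simplex $\phi(\sigma)$ is obtained from a top dimensional simplex by deleting one one-sided and one two-sided vertex. Its pieces are either one $N_{1,3}$, or $N_{1,2}$ and $S_{0,4}$. In the second case its link is a complete bipartite graph with only two vertices on one side, and so contains no embedded hexagon.

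By local injectivity, (1) maps to an embedded hexagon. Thus the piece is $N_{1,3}$. Lemma 6 shows that the flip from $\sigma\cup\{\alpha_1,\beta_m^2\}$ to $\sigma\cup\{\alpha_1,\beta_1^3\}$ maps to a Farey pair.

By Lemma 5(a), this property passes between the flips of adjacent diagonals of a triangulation. Adjacency connects the diagonals of each triangulation, and flips connect all triangulations. So every flip has the property.

Now let $x,b$ be non-adjacent diagonals of $t$. By Lemma 5(d), the link of $\phi(P_t\setminus\{x,b\})$ is a join of two copies of $\widehat{\mathcal C}(S_{0,4})$.

**Step 3: after a translation, $\phi(\mathfrak X)$ is discrete.**

Call $t$ *good* if $\phi(P_t)$ is discrete and so is $\phi(P_{t'})$ for every flip $t'$ of $t$. Fix $t$ and translate so that $\phi(P_t)$ is discrete.

By Step 2 and Lemma 3(a), the image of the flip at $x$ is $T_{\phi(x)}^{\lambda_x}\tau_x$, for some discrete $\tau_x$ and some $\lambda_x\in\widehat{\mathbb Z}$. These twists commute, and $T_{\phi(b)}$ fixes $\tau_x$ for $b\ne x$. Composing $\phi$ with $\prod_xT_{\phi(x)}^{-\lambda_x}$ therefore makes $t$ good.

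Let $t'$ be the flip of a good $t$ at $x$, and let $b\in t\cap t'$. The flips of $x$ and $b$ generate a pentagon or a square. Three consecutive edges of it have discrete images, namely those given by $t$ and its two flips. The remaining edges also have discrete images: by Lemma 5(c) for a pentagon, and because the link is a join for a square. So $t'$ is good. Consequently all triangulations are good.

Deleting a one-sided vertex from a discrete top dimensional simplex gives the piece $N_{1,2}$. The resulting link has only two vertices, both discrete. By (∗), every simplex of $\mathfrak X$ has discrete image.

**Step 4: conclusion.**

By Theorem 4, after composing with a mapping class, $\phi$ fixes $\mathfrak X$. The uniqueness in Lemma 6 shows that it fixes the hexagon (1), and hence all of $\mathfrak Y$.

Suppose that $u\in\widehat{\mathrm{Mod}}(N)$ fixes $\mathfrak Y$. The twists about the diagonals of $t$ generate a finite index subgroup of $\mathrm{Stab}(P_t)$. So $u=\big(\prod_{x\in t}T_x^{\lambda_x}\big)h$, where $h\in\mathrm{Mod}(N)$ fixes $P_t$. Since $u$ fixes the flip at $x$, Lemma 3(b) gives $\lambda_x\in\mathbb Z$. Thus $u\in\mathrm{Mod}(N)$, and Theorem 4 gives $u\in\{1,\iota\}$. ∎

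The theorem can be read in the finite quotients.

**Corollary 8.** *For every $\Lambda\le\Lambda_0$ in $\mathcal N$ there is $\Lambda'\le\Lambda$ in $\mathcal N$ with the following property. Every locally injective simplicial map $\mathfrak Y\to\Lambda\backslash\mathcal C(N)$ that lifts to $\Lambda'\backslash\mathcal C(N)$ is induced by a homeomorphism of $N$.*

*Proof.* There are finitely many maps to $\Lambda\backslash\mathcal C(N)$. Choose $\Lambda'$ so that each one that lifts to level $\Lambda'$ lifts to every level. By compactness, such a map lifts to $\widehat{\mathcal C}(N)$, and Theorem 7 applies. ∎

### 5.2. Automorphisms near a pants decomposition

An automorphism $\theta$ of $\widehat{\mathcal C}(W)$ is *trivial near* a discrete pants decomposition $P$ if it fixes every discrete simplex containing $P\setminus\{x\}$, for each $x\in P$. Say that $W$ has *property (U)* if the identity is the only automorphism that is trivial near some pants decomposition.

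By continuity, $S_{0,4}$, $S_{1,1}$ and $N_{1,2}$ have (U). So does $N_{2,1}$: the completed line of (P2) has valency two everywhere, and $c$ is the only isolated vertex.

**Lemma 9.** *Let $P,P'$ differ by an elementary move, and put $\rho=P\cap P'$. Suppose that the pieces of $\rho$, and of $\rho\setminus\{b\}$ for each $b\in\rho$, are as in Lemma 1 and have (U). If $\theta$ is trivial near $P$, then it is trivial near $P'$.*

*Proof.* Let $\rho'$ be one of the listed faces. By Lemma 2, its link is a join. Each factor is the link of a face of $P$, so $\theta$ preserves it. On that factor, $\theta$ is trivial near the remaining curves of $P$, and so is the identity. Hence $\theta$ is the identity on $\mathrm{Link}(\rho')$. Every $P'\setminus\{x\}$ contains one of the faces $\rho'$. ∎

**Lemma 10.** *An automorphism of $\widehat{\mathcal C}(S_{0,5})$ fixing a discrete pentagon with Farey corners is either the identity or the reflection fixing that pentagon. The surfaces $S_{0,5}$ and $S_{1,2}$ have (U).*

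*Proof.* Let $\theta$ be such an automorphism. Two discrete Farey corners with a common edge and different centres lie in a pentagon. By Lemma 5(a), either both have Farey images or neither does. By (P3), $\theta$ takes every discrete Farey corner to a Farey corner.

We claim that if $\theta$ fixes a discrete Farey corner $x',b,x$ and is the identity on $\mathrm{Link}(x)$, then it is the identity on $\mathrm{Link}(x')$.

Choose $y$ forming a Farey pair with $b$ in $\mathrm{Link}(x)$. Let $x',b,x,y,y'$ be the resulting pentagon, and let $h$ be the half twist about $b$. By Lemma 5(b), $\theta$ fixes this pentagon and its image under $h$. So it fixes the Farey triangle $b,y',hy'$ in $\mathrm{Link}(x')$. The claim follows from Lemma 3(d).

Let $v_0,\dots,v_4$ be the given pentagon. By Lemma 3(c), $\theta$ permutes the two common Farey neighbours of $v_4$ and $v_1$ in $\mathrm{Link}(v_0)$. The reflection exchanges them, so we may assume that $\theta$ fixes them. Then $\theta$ is the identity on $\mathrm{Link}(v_0)$. By the claim, it is the identity on the links of $v_2,v_4,v_1,v_3$.

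Thus $\theta$ is trivial near an edge. The claim shows that this condition survives elementary moves, so $\theta$ is the identity by (P3).

An automorphism trivial near an edge fixes a pentagon by Lemma 5(b), and it is not the reflection. So $S_{0,5}$ has (U). Finally, the isomorphism $\mathcal C(S_{1,2})\cong\mathcal C(S_{0,5})$ of [17] is equivariant for a homomorphism of mapping class groups with finite index image. It therefore extends to the completions. ∎

**Lemma 11.** *Every automorphism of $\widehat{\mathcal C}(N_{1,3})$ takes discrete Farey corners to Farey corners, and $N_{1,3}$ has (U).*

*Proof.* Automorphisms preserve valencies and embedded hexagons, so the first assertion follows from Lemma 6.

An automorphism trivial near an edge is the identity on the link of its one-sided end $a$. Let $a'$ be adjacent to $a$ in $\mathcal D$, and choose a tetrahedron containing both. By Lemma 6, the automorphism fixes the subdivided edges of this tetrahedron. So it fixes a Farey triangle in $\mathrm{Link}(a')$, and hence that whole link. Since $\mathcal D$ is connected, the automorphism is the identity. ∎

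**Lemma 12.** *The surface $N_{2,2}$ has (U).*

*Proof.* We use the following letters for the four types of curves:

* $a$ is one-sided;
* $c$ is two-sided and non-separating, with complement $S_{0,4}$;
* $\delta$ bounds a copy of $N_{2,1}$;
* $\varepsilon$ cuts the surface into two copies of $N_{1,2}$.

The pants decompositions have the forms $\{a,a',\delta\}$, $\{a,a',\varepsilon\}$, $\{c,\delta\}$ and $\{c,c'\}$.

**Case 1: $\theta$ is trivial near a decomposition containing one-sided curves $a,a'$.**

Let $\mathcal G$ be the set of decompositions reached from it by moves in pieces $S_{0,4}$ and $N_{1,2}$. Then $\mathcal G$ contains every decomposition containing $a,a'$. If it contains one top dimensional decomposition containing a given $\delta$, then it contains all of them, by (P2).

Fix a hole $q$. The group $\pi_1(N_{2,1})$ of slides of $q$ is generated by a slide along $a$ and a slide along $a'$. Each is supported in a piece $N_{1,2}$ bounded by a curve $\varepsilon$ disjoint from $a,a'$. Each therefore takes the corresponding $\{a,a',\varepsilon\}$ to a member of $\mathcal G$, and so preserves $\mathcal G$.

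The slides act transitively on the curves $\delta$, since all these curves become isotopic to the remaining boundary component when $q$ is filled. It follows that $\mathcal G$ contains all top dimensional decompositions.

For these moves, the pieces in Lemma 9 are $S_{0,4}$, $N_{1,2}$, $N_{2,1}$ and $N_{1,3}$. So $\theta$ fixes all members of $\mathcal G$. It fixes every edge $\{c,\delta\}$, because $c$ is the isolated vertex of $\mathrm{Link}(\delta)$. In particular, it fixes every vertex $c$.

It remains to see that $\theta$ fixes an edge $\{c,c'\}$. Its image is an edge with the same endpoints. Write it as $u\{c,c''\}$, where $c''$ is discrete and $u$ lies in the closure of the subgroup of $\mathrm{Stab}(c)$ acting on $S_{0,4}$ through $F_2$. From $uc''=c'$ we get $uT_{c''}u^{-1}=T_{c'}^{\pm1}$. By Lemma 2, this equation also holds in $\widehat F_2$. Lemma 3(e) now gives $u\{c,c''\}=\{c,c'\}$. Thus $\theta$ is the identity.

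**Case 2: $\theta$ is trivial near $\{c,z\}$, where $z$ has type $\delta$ or $c$.**

Choose $\delta$ disjoint from $c$, and let $a_0,a_1$ be adjacent in its link. The automorphism $\theta$ fixes $\delta$. The stabilizer of $\delta$ is transitive on the ordered edges of the line in its link. So there is $u\in\overline{\mathrm{Stab}(\delta)}$ such that $u^{-1}\theta$ fixes $\{a_0,a_1,\delta\}$.

By Lemma 11, applied in $\mathrm{Link}(a_0)$, this automorphism takes discrete Farey pairs of $\mathrm{Link}(\{a_0,a_1\})$ to Farey pairs. Consider the half twist about $\delta$ that exchanges the two holes, and a reflection fixing $a_0,a_1,\delta$. By Lemma 3(a) and (c), the closed group they generate is transitive on the ordered Farey triangles with first vertex $\delta$. After adjusting $u$, Lemma 3(d) shows that $u^{-1}\theta$ is trivial near $\{a_0,a_1,\delta\}$. By Case 1, $\theta$ is the action of $u$.

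The twists $T_c,T_\delta$ generate a finite index subgroup of $\mathrm{Stab}(\delta)$. So $u=T_c^\lambda T_\delta^\mu h$, with $h\in\mathrm{Stab}(\delta)$. As $u$ is the identity on $\mathrm{Link}(c)$, Lemma 3(b) gives $\mu\in\mathbb Z$. Thus $u=T_c^\lambda h'$, where the mapping class $h'$ fixes every curve in the complement of $c$.

On this complement, $h'$ lies in the Klein four-group that acts trivially on curves. It also preserves the pair of holes coming from $c$. So either $h'$ is a power of $T_c$, or it exchanges the two sides of $c$ while preserving the orientation of the complement. In the latter case $uT_cu^{-1}=T_c^{-1}$, because the surface is non-orientable.

Now $u$ is the identity on $\mathrm{Link}(z)$. No $T_c^\nu$ with $0\ne\nu\in\widehat{\mathbb Z}$ is the identity there, by (P2) or Lemma 3(b). This excludes the second alternative and forces $u=1$ in the first. ∎

### 5.3. Automorphisms of $\widehat{\mathcal C}(N)$

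**Theorem 13.** *The natural map $\widehat{\mathrm{Mod}}(N)\to\mathrm{Aut}(\widehat{\mathcal C}(N))$ is an isomorphism.*

*Proof.* The involution $\iota$ acts nontrivially, so the map is injective by Theorem 7.

Let $\theta$ be an automorphism. By Theorem 7, we may assume that it fixes $\mathfrak Y$. Choose a triangulation $t$. For adjacent $x,b\in t$, Lemma 10 shows that $\theta$ acts on $\mathrm{Link}(P_t\setminus\{x,b\})$ either as the identity or as $\iota$.

These two actions differ on $\mathrm{Link}(P_t\setminus\{x\})$. Since adjacency connects the diagonals, the same alternative holds for all adjacent pairs. Composing with $\iota$ if necessary, we may assume that it is the identity. Each $\mathrm{Link}(P_t\setminus\{\alpha_i\})$ has just two vertices, and one of them is fixed. So $\theta$ is trivial near $P_t$.

Consider any elementary move in $N$, with common face $\rho$. The piece of $\rho$ is one of
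$$S_{0,4},\quad S_{1,1},\quad N_{1,2},\quad N_{2,1}.$$
Delete a curve $b$ from $\rho$. If $b$ does not border this piece, we obtain a second piece from the same list. If it does, we glue on a pair of pants or a crosscap, or we glue two holes together. Since $N\ne N_{3,0}$, the resulting piece is one of
$$S_{0,5},\quad S_{1,2},\quad N_{1,3},\quad N_{2,1},\quad N_{2,2}.$$
All these surfaces satisfy Lemma 1 and have (U).

By Lemma 9 and (P3), $\theta$ is trivial near every pants decomposition. So it fixes every discrete simplex, and it is the identity by continuity. ∎

## 6. $\mathfrak X_{g,n}$ in the Completed Complex

We finish by showing that the curve $\omega$ cannot be omitted.

The Galois action on the fundamental group of the moduli space of five-pointed spheres supplies an element $f\neq1$ of the closed commutator subgroup of $\widehat F_2$ such that $f(x,y)f(y,x)=1$ and
$$f(x_{12},x_{23})f(x_{34},x_{45})f(x_{51},x_{12})f(x_{23},x_{34})f(x_{45},x_{51})=1.\tag{3}$$
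Here the $x_{i,i+1}$ are the twists about the five curves of the standard pentagon in $S_{0,5}$; see Drinfeld [9] and Ihara [12]. We use $f$ in the usual way, by attaching it to flips.

**Proposition 14.** *There is a locally injective simplicial map $\mathfrak X_{g,n}\to\widehat{\mathcal C}(N)$ that is not induced by any element of $\widehat{\mathrm{Mod}}(N)$.*

*Proof.* Orient the sphere of Section 3 and use right twists. To a flip replacing $x$ by $y$, attach $f(T_y,T_x)\in\widehat{\mathrm{Mod}}(N)$. The reverse flip receives the inverse element.

The product around a square is trivial, because the two supports are disjoint. The product around a pentagon is trivial by (3). Central boundary twists cause no error here, since $f$ lies in the closed commutator subgroup. The $2$-skeleton of the associahedron is simply connected. Hence there are elements $F_t$, with one of them equal to $1$, satisfying $F_{t'}=F_tf(T_y,T_x)$ for every flip.

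For a simplex $\tau$ of $\mathfrak X$, put $\phi(\tau)=F_t\tau$, with $t$ as in (∗). Any two choices of $t$ are joined by flips whose curves are disjoint from $\tau$. So $\phi$ is well defined and simplicial.

The vertices of $\mathfrak X$ have distinct classes in $H_1(N;\mathbb Z)$ up to sign. Twists about separating curves act trivially on homology, so the $F_t$ preserve the images of these classes in $H_1(N;\widehat{\mathbb Z})$. Thus $\phi$ is injective.

The Farey pair $x,y$ of a flip maps to a translate of the pair $x,\ f(T_y,T_x)y$. If this were a Farey pair, Lemma 3(a) would give
$$f(T_y,T_x)\in\overline{\langle T_x\rangle}\;\overline{\langle T_y\rangle}.$$
Abelianization would then force $f=1$. So $\phi$ does not preserve Farey pairs, and it is not induced by $\widehat{\mathrm{Mod}}(N)$. ∎

Our results concern the complex rather than the group. Whether every continuous automorphism of the group $\widehat{\mathrm{Mod}}(N)$ is inner remains open here. By Theorem 13, it is inner whenever it is compatible with an automorphism of $\widehat{\mathcal C}(N)$.

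## References

1. J. Aramayona, C. J. Leininger, *Finite rigid sets in curve complexes*, J. Topol. Anal. 5 (2013).
2. M. Asada, *The faithfulness of the monodromy representations associated with certain families of algebraic curves*, J. Pure Appl. Algebra 159 (2001).
3. F. Atalan, M. Korkmaz, *Automorphisms of curve complexes on nonorientable surfaces*, Groups Geom. Dyn. 8 (2014).
4. M. Boggi, *On the procongruence completion of the Teichmüller modular group*, Trans. Amer. Math. Soc. 366 (2014).
5. M. Boggi, L. Funar, *Automorphisms of procongruence curve and pants complexes*, arXiv:2004.04135.
6. M. Boggi, L. Funar, *Automorphisms of the procongruence pants complex*, arXiv:2311.17025.
7. M. Boggi, P. Lochak, *Profinite complexes of curves, their automorphisms and anabelian properties of moduli stacks of curves*, arXiv:0706.0859.
8. K.-U. Bux, M. Ershov, A. Rapinchuk, *The congruence subgroup property for Aut F₂: a group-theoretic proof of Asada's theorem*, Groups Geom. Dyn. 5 (2011).
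9. V. G. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with* $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991).
10. J. L. Dyer, *Separating conjugates in amalgamated free products and HNN extensions*, J. Austral. Math. Soc. Ser. A 29 (1980).
11. J. Hernández Hernández, C. E. Hidber, *Exhaustion of $\mathcal C(N)$ via rigid expansions*, arXiv:2603.14736.
12. Y. Ihara, *On the embedding of* $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ *into* $\widehat{GT}$, in *The Grothendieck Theory of Dessins d'Enfants*, Cambridge Univ. Press, 1994.
13. S. Ilbıra, M. Korkmaz, *Finite rigid sets in curve complexes of non-orientable surfaces*, Geom. Dedicata 206 (2020); arXiv:1810.07964.
14. E. Irmak, *Exhausting curve complexes by finite rigid sets on nonorientable surfaces*, arXiv:1906.09913.
15. N. V. Ivanov, *Automorphisms of complexes of curves and of Teichmüller spaces*, Int. Math. Res. Not. (1997), no. 14.
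16. M. Korkmaz, *Automorphisms of complexes of curves on punctured spheres and on punctured tori*, Topology Appl. 95 (1999).
17. F. Luo, *Automorphisms of the complex of curves*, Topology 39 (2000).
18. A. Papadopoulos, R. C. Penner, *Hyperbolic metrics, measured foliations and pants decompositions for non-orientable surfaces*, Asian J. Math. 20 (2016); arXiv:1309.0383, Theorem 6.3.
19. L. Ribes, P. Zalesskii, *Profinite Groups*, 2nd ed., Springer, 2010.
20. M. Scharlemann, *The complex of curves on non-orientable surfaces*, J. London Math. Soc. 25 (1982).
21. P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978); correction, 32 (1985).
22. B. Szepietowski, *A note on the curve complex of the 3-holed projective plane*, arXiv:1907.09042.
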